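# Critical percolation on scale-free random graphs with single edges: the second critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sizes of the largest percolation clusters on simple random graphs with degree exponent $\tau\in(2,3)$, throughout the range $p\asymp n^{-(3-\tau)/2}$. The results cover the generalized random graph, the Norros–Reittu and Chung–Lu models, the erased configuration model, and the uniform graph with prescribed degrees. Critical behavior persists beyond the threshold $p_c$, up to a relative distance of order $(\log n)^{-2}$. At that point there is a second critical window, of relative width $(\log n)^{-3}$, whose limit is a multiplicative coalescent with random parameters. Above this window the giant component obeys a law of large numbers, which we give with its exact constant.

Random graphs with infinite-variance degrees keep a giant component under percolation with any fixed retention probability. Dhara [9, Chapter 6] showed that, when multiple edges are forbidden, the critical scale is $n^{-(3-\tau)/2}$. For the generalized random graph and the erased configuration model he found the scaling limit at small multiples of this scale. He left open the larger multiples, the barely supercritical regime, and the uniform graph.

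Bhamidi, Dhara and van der Hofstad [5] extended the limit up to a threshold for three rank-one models. For the Norros–Reittu model they found a giant of order $\sqrt n$ above the threshold. They asked what happens near the threshold, and whether a second kind of critical behavior appears there. The contributions of this paper are as follows:

1. We show that a second critical window exists, and we identify its location, width and scaling limit.
2. We obtain the limit below this window, including at the threshold itself.
3. We obtain the exact asymptotic size of the giant everywhere above the window, on the scale $n^{-(3-\tau)/2}$.
4. We prove all of this for five models, including the uniform graph.

## 1 Main results

### 1.1 Models and notation

Fix $\tau\in(2,3)$ and $c_F>0$. Put $\alpha=1/(\tau-1)$, $\gamma=\alpha-\frac12$ and $\theta_i=i^{-\alpha}$. For a vector $a$ and a set $S$, write $a(S)=\sum_{i\in S}a_i$.

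**Assumption 1.1.** The numbers $d_1,\dots,d_n>0$ satisfy $\sup_{n,i}|d_i-c_Fn^\alpha\theta_i|<\infty$. When used as degrees, they form a graphical sequence.

Let $\ell_n=\sum_id_i$. The rank-one models join $i$ and $j$ independently with probability $\phi(d_id_j/\ell_n)$. Here $\phi(z)=z/(1+z)$ for the generalized random graph, $\phi(z)=1-e^{-z}$ for Norros–Reittu, and $\phi(z)=z\wedge1$ for Chung–Lu. To the uniform simple graph with degrees $(d_i)$, denoted UM, we assign $\phi(z)=z/(1+z)$. To the erased configuration model, denoted ECM, we assign $\phi(z)=1-e^{-z}$.

Let $I=\int_{\mathbb R}e^{x/2}\phi(e^{-\alpha x})\,dx$, and let $\bar x$ and $\sigma^2$ be the mean and variance of the density $I^{-1}e^{x/2}\phi(e^{-\alpha x})$. For $\phi(z)=z/(1+z)$ one finds $I=\sigma=\pi/(\alpha\sin(\pi/2\alpha))$. Define
$$M=(c_F^2n^{2\alpha}/\ell_n)^{1/\alpha},\qquad p_c=\frac1{I\sqrt M},\qquad N=\sqrt{Me^{\bar x}},\qquad L=\log N .$$
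Thus $p_c^{-1}\asymp N\asymp n^{(3-\tau)/2}$. We keep each edge with probability $p_n=\lambda_np_c$, where $\lambda_n\to\lambda\in(0,\infty)$. Put $a_n=c_Fn^\alpha p_n$, and define $t_n<L$ by
$$\lambda_n=1+\frac{\pi^2\sigma^2}{8(L-t_n)^2},\tag{1.1}$$
with $t_n=-\infty$ if $\lambda_n\le1$. The percolated graph is $\mathbb H_n$, and $\mathscr C_{(i)}$ is its $i$-th largest component. As in [9], isolated vertices are given size zero.

### 1.2 The limiting objects

Let
$$A(x,y)=I^{-2}\int_0^\infty\phi((xs)^{-\alpha})\,\phi((ys)^{-\alpha})\,ds .$$
Let $\mathscr G_\lambda$ be the graph on $\mathbb N$ with independent edges of probability $1-e^{-\lambda^2A(i,j)}$. It belongs to the class studied by Durrett and Kesten [10]. For a partition of $\mathbb N$, such as the components of a graph, $\mathbf W(\cdot)$ denotes the $\theta$-weights of its blocks in decreasing order.

The existence of the next objects is part of what we prove. For $K\ge0$ there is a unique positive function $h_K$ on $\{i>K\}$ such that, for some constant $c_K$,
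$$h_K(i)=\sum_{j>K}A(i,j)h_K(j),\qquad \sqrt i\,h_K(i)=\log i+c_K+o(1).$$
The *mass* of a component $\mathscr C\ni i$ of $\mathscr G_1\setminus[K]$ is
$$D_K(\mathscr C)=\lim_{r\to\infty}h_K\big(\{j\in\mathscr C:\operatorname{dist}(i,j)=r\}\big).$$
It does not depend on $i$. Write $D=D_0$. Then $\sum D(\mathscr C)^3<\infty=\sum D(\mathscr C)^2$ almost surely. Let
$$\Delta_K=\sum_{\mathscr C\cap[K]\ne\emptyset}D(\mathscr C)^2-\sum_{\mathscr C'}D_K(\mathscr C')^2,$$
where $\mathscr C'$ ranges over the components of $\mathscr G_1\setminus[K]$ adjacent to $[K]$. The limit $Z=\lim_K(\Delta_K+\sigma^2c_K)$ exists in probability.

Given $\mathscr G_1$, take independent exponential clocks $\xi_{\mathscr C}$ of rates $D(\mathscr C)$, and set
$$X_t(s)=(\sigma^2t+Z)s+\sum_{\mathscr C}D(\mathscr C)\big(\mathbf 1\{\xi_{\mathscr C}\le s\}-D(\mathscr C)s\big).$$
The partition $\Pi_t$ merges those components of $\mathscr G_1$ whose clocks ring during the same excursion of $X_t$ above its running infimum. This is the Aldous–Limic construction [2] of a multiplicative coalescent without Brownian part.

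Finally, there is a nonincreasing $R:(0,\infty)\to(0,1)$ such that, for some $a_R,\delta>0$,
$$R(x)=1-\exp\Big(-\int_0^\infty A(x,y)R(y)\,dy\Big),\qquad R(x)=\frac{a_R}{\sqrt x}\big(\log x+O(x^{-\delta})\big)\quad(x\to\infty).\tag{1.2}$$
Put $\zeta_*=\int_0^\infty x^{-\alpha}R(x)\,dx\in(0,\infty)$.

### 1.3 Results for the critical windows

All theorems hold for each of the five models under Assumption 1.1.

**Theorem 1.2 (First critical window).** If $\lambda\le1$ and $t_n\to-\infty$, then $a_n^{-1}(|\mathscr C_{(i)}|)_{i\ge1}\xrightarrow{d}\mathbf W(\mathscr G_\lambda)$ in $\ell^2_\downarrow$.

**Theorem 1.3 (Second critical window).** If $t_n\to t\in\mathbb R$, then $a_n^{-1}(|\mathscr C_{(i)}|)_{i\ge1}\xrightarrow{d}\mathbf W(\Pi_t)$ in $\ell^2_\downarrow$.

By (1.1), the second window is
$$p_n=p_c\Big(1+\frac{\pi^2\sigma^2}{8L^2}+\frac{\pi^2\sigma^2\,t+o(1)}{4L^3}\Big).$$
Both limits are non-degenerate, because their first coordinates are finite with unbounded support.

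### 1.4 Behavior above the windows

**Theorem 1.4 (Barely supercritical regime).** If $\lambda=1$ and $t_n\to\infty$, then
$$\frac{|\mathscr C_{(1)}|}{a_ne^{(1-\alpha)t_n}}\xrightarrow{\mathbb P}\zeta_*,\qquad\frac{|\mathscr C_{(2)}|}{a_ne^{(1-\alpha)t_n}}\xrightarrow{\mathbb P}0 .$$

The normalization equals $a_nN^{1-\alpha}\exp\big(-(1-\alpha)\pi\sigma/\sqrt{8(\lambda_n-1)}\big)$, and $a_nN^{1-\alpha}\asymp\sqrt n$.

For $\lambda>1$, let $\mathcal T$ be the branching process on $(0,\infty)$ in which the children of type $x$ form a Poisson process of intensity $\lambda I^{-1}e^{\bar x/2}\phi((e^{\bar x}xy)^{-\alpha})\,dy$. Let $\mathcal T^a$ be the process in which types above $a$ are killed, and let $\varrho_a(x)$ be its survival probability. Put $\varrho=\lim_{a\to\infty}\varrho_a$ and $\zeta_\lambda=\int_0^\infty x^{-\alpha}\varrho(x)\,dx$.

**Theorem 1.5 (Supercritical regime).** If $\lambda>1$, then $|\mathscr C_{(1)}|/(a_nN^{1-\alpha})\xrightarrow{\mathbb P}\zeta_\lambda\in(0,\infty)$ and $|\mathscr C_{(2)}|=o_{\mathbb P}(\sqrt n)$.

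Every sequence $p_n\asymp n^{-(3-\tau)/2}$ has a subsequence covered by one of the four theorems. A diagonal argument also shows that $\mathbf W(\Pi_t)\xrightarrow{d}\mathbf W(\mathscr G_1)$ as $t\to-\infty$, and that $e^{-(1-\alpha)t}W_1(\Pi_t)\xrightarrow{\mathbb P}\zeta_*$ as $t\to\infty$.

### 1.5 Discussion

**Relation to earlier work.** The statements of Theorem 1.2 for rank-one models with $\lambda<1$, and of Theorem 1.5 for the Norros–Reittu model, go back to [9, 5]. Mörters and Schätze [14] treat infinite-variance graphs of preferential-attachment type, which behave differently. For growing graphs with finite variance, Jorritsma, Maillard and Mörters [12] found a window of width $(\log n)^{-2}$ using killed branching random walks. They anticipate a secondary window and conjecture an analogue of Theorem 1.4. We do not address their models.

**The threshold.** The closed formula for the threshold in the arXiv version of [5] is smaller than ours, by the factor $2\sqrt{\alpha(1-\alpha)}$ in the Chung–Lu case. It is the Durrett–Kesten threshold of the majorant $\mathrm{const}\cdot(i\wedge j)^{\alpha-1}(i\vee j)^{-\alpha}$ of $A$, rather than that of $A$. Our proofs use no result of [5].

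**Proof ideas.** On a logarithmic scale, a path in $\mathbb H_n$ behaves like a random walk confined to an interval of length $2L$. The principal eigenvalue of this walk produces (1.1). We remove a rank-one piece from the kernel in the middle of the interval. The remaining graph is subcritical, and restoring the piece merges its components by an exact multiplicative coalescent.

Several ingredients are borrowed. Two-step connections between hubs come from [9], and the encoding of the coalescent from [2, 13]. The mass $D$ is a graph version of the derivative martingale [6]. Matching a sine to a boundary layer is the idea of Brunet and Derrida [8]. Our switching argument is in the style of Gao and Ohapkin [11].

## 2 Reduction to a Poissonian graph

Constants $C,c,\delta>0$ depend only on the model and may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on the sequences involved, and inequalities are asserted for large $n$.

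Let $k(z)=I^{-1}e^{(z+\bar x)/2}\phi(e^{-\alpha(z+\bar x)})$, a centered density of variance $\sigma^2$. Let $k_2=k*k(-\cdot)$. Then
$$k(z)\asymp e^{z/2}\wedge e^{-\gamma z},\qquad k_2(z)\asymp e^{-\gamma|z|},\qquad |(\log k)'|,\ |(\log k_2)'|\le\tfrac12 .$$
Put $z_i=\log(i/N)$ and
$$Q_{ij}=p_c\,\phi\big((M/ij)^\alpha\big)=(ij)^{-1/2}k(z_i+z_j).$$
This is nonincreasing in each variable, and
$$A(x,y)=\int_0^\infty Q_{xs}Q_{sy}\,ds=(xy)^{-1/2}k_2(\log(x/y)).$$

Let $m=\lfloor n^{(4-\tau)/2}\rfloor$. A symmetric matrix $P\ge0$ supported on $[n]^2$ is *admissible with parameter $\lambda_n$* if $P=\lambda_nQ$ on $[m]^2$ and $P\le CQ$ everywhere. Let $\mathbb G$ be the graph with independent edges of probability $1-e^{-P_{ij}}$. A subscript $K$ on a matrix or graph denotes restriction to indices above $K$.

**Proposition 2.1 (Sandwich).** There is a coupling with $\mathbb G^-\subset\mathbb H_n\subset\mathbb G^+$ with high probability (whp), where $\mathbb G^\pm$ have admissible kernels with parameters $\lambda_n+O(n^{-\delta})$.

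Let $\kappa_n=1$ in the regimes of Theorems 1.2 and 1.3, $\kappa_n=e^{t_n}$ in that of Theorem 1.4, and $\kappa_n=N$ in that of Theorem 1.5.

**Proposition 2.2 (Weights).** Let $P$ be admissible.

(a) Put $K=\lfloor B\kappa_n\rfloor$, $J=\lfloor B'\kappa_n\rfloor$, $\bar\Gamma=\sum_{l\ge0}P_K^l$ and $g_j=\sum_{i\le K}P_{ij}$. Then
$$\lim_{B\to\infty}\limsup_n\kappa_n^{2\alpha-2}\langle\theta,\bar\Gamma\theta\rangle=0,$$
and for each large $B$,
$$\lim_{B'\to\infty}\limsup_n\kappa_n^{\alpha-1}\sum_{j>J}\theta_j(\bar\Gamma g)_j=0 .$$

(b) In the regimes of Theorems 1.2 and 1.3, the partition of each fixed finite set induced by $\mathbb G$ converges in law to that induced by $\mathscr G_\lambda$ and $\Pi_t$, respectively.

(c) In the regimes of Theorems 1.4 and 1.5, one component of $\mathbb G$ has $\theta$-weight $(\zeta+o_{\mathbb P}(1))\kappa_n^{1-\alpha}$, with $\zeta=\zeta_*$ and $\zeta=\zeta_\lambda$, respectively. The maximal weight of the others is $o_{\mathbb P}(\kappa_n^{1-\alpha})$.

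By path counting, the first quantity in (a) controls $\mathbb E\sum\theta(\mathscr C)^2$ over the components missing $[K]$. The second controls the expected weight of the vertices above $J$ that are connected to $[K]$.

*Proof of Theorems 1.2–1.5, subject to Propositions 2.1 and 2.2.* The graphs $\mathbb G^\pm$ lie in the same regime as $\mathbb H_n$. In Theorems 1.3 and 1.4 their parameters $t_n$ change by $O(L^3n^{-\delta})$.

Two nested partitions of a finite set with the same limit law agree whp. Hence (b) holds for $\mathbb H_n$, and (c) transfers by the inclusions. The tail bounds from (a) pass to $\mathbb H_n$ by monotonicity, and to the limit partitions by Fatou's lemma. This proves the theorems with $\theta(\mathscr C)$ in place of $|\mathscr C|/a_n$. It remains to show that
$$\sum_{\mathscr C}\big(|\mathscr C|/a_n-\theta(\mathscr C)\big)^2=o_{\mathbb P}(\kappa_n^{2-2\alpha}).\tag{2.1}$$
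We take first moments in $\mathbb G^+$, where $\sum_jP_{ij}\le Ca_n\theta_i$.

For the components missing $[K]$, the sum of squared sizes is at most twice the number of ordered connected pairs of distinct vertices in $\mathbb G^+_K$. Its mean is at most $C(np_n+a_n^2\langle\theta,\bar\Gamma\theta\rangle)$, and $np_n=o(a_n^2)$.

Over the components meeting $[K]$, the total difference between $|\mathscr C|$ and $\sum_{i\in\mathscr C\cap[J]}\deg(i)$ is at most the sum of three terms:

- the number $J$;
- the number of two-step paths with both ends in $[J]$, of mean at most $C\sum_{i,j\le J}A(i,j)\le CJ$;
- the number of vertices above $J$ that are connected to $[K]$ and have no neighbor in $[J]$, of mean at most $Ca_n\sum_{j>J}\theta_j(\bar\Gamma g)_j$.

Since $J=O(N)$ and $a_n\theta_N\to\infty$, we have $J=o(a_nJ^{1-\alpha})$.

Finally, $\mathbb E|\deg(i)-a_n\theta_i|=o(a_n\theta_i)$ uniformly for $i\le J$. Indeed, before percolation the degree of $i$ is $d_i$ up to a relative $L^1$-error
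$$O\Big(d_i^{-1/2}+\frac{d_1}{\ell_n}+\sum_j\frac{d_j}{\ell_n}\Big(1\wedge\frac{d_1d_j}{\ell_n}\Big)\Big)=o(1).$$
For the rank-one models this uses $\phi(z)\ge z(1-z)$. For ECM it uses the probability that a half-edge lies in a loop or multiple edge. Percolation then thins the degree binomially. Letting $n$, $B'$ and $B$ tend to infinity in turn gives (2.1). ∎

*Proof of Proposition 2.1.* The probability $p_n\phi(d_id_j/\ell_n)$ equals $(1+O(n^{-\delta}))\lambda_nQ_{ij}$ on $[m]^2$ and is at most $CQ_{ij}$ everywhere. Since $Q\le p_c$, this settles the rank-one models.

For ECM and UM, let $n_{ij}$ be the multiplicities in the configuration model, conditioned on simplicity for UM. Realize percolation by an independent set $\mathcal P$ containing each pair with probability $p_n$. Let $\eta=n^{-\delta}$ with $\delta$ small. Whp,
$$\max_i\sum_{j:ij\in\mathcal P}d_j\le\eta\ell_n,\qquad\sum_{ij\in\mathcal P}n_{ij}\le\eta\ell_n,\qquad\sum_{j:ij\in\mathcal P}n_{ij}\le\eta d_i\quad(i\le m).\tag{2.2}$$
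This follows from the Chernoff and Markov inequalities, because $p_n$, $d_1/\ell_n$ and $1/d_m$ are polynomially small. For the last bound we also need $\max_jn_{ij}\le\eta^2d_i$ whp. This is trivial for UM, and for ECM it follows from $\mathbb P(n_{ij}\ge r)\le(2d_id_j/\ell_n)^r/r!$. Moreover, in any configuration the neighbors of a vertex have total degree $O(n^{2\alpha-\alpha^2})\le\eta\ell_n$.

Given $\mathcal P$, reveal the multiplicities on $\mathcal P$ one at a time. Suppose that the set $F$ revealed so far does not violate (2.2), and that $ij$ is next. Let $\Omega_r$ be the set of consistent configurations with $n_{ij}=r$. Call two vertices *linked* if they are adjacent or form a pair in $F$. Consider the switchings from $\Omega_r$ to $\Omega_{r+1}$ that replace three distinct edges $ii',jj',xy$ by $ij,i'x,j'y$, counted on the level of half-edges.

An element of $\Omega_r$ admits at most $d_id_j\ell_n$ switchings. It admits at least $(1-C\eta)d_id_j\ell_n$ if $i,j\le m$ and $r\le\eta(d_i\wedge d_j)$. To see this, take the three edges off $F\cup\{ij\}$, with $x,y\notin\{i,j,i',j'\}$ and with neither $i'x$ nor $j'y$ linked.

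An element of $\Omega_{r+1}$ admits at most $(r+1)\ell_n^2$ inverse switchings, and at least $(1-C\eta)(r+1)\ell_n^2$. To see this, take $i'x$ and $j'y$ off $F$, disjoint from each other and from $ij$, with none of $ii',jj',xy$ linked. For UM only $r=0$ is used in these counts.

With $z=d_id_j/\ell_n$, we get $|\Omega_{r+1}|\le(1+C\eta)\frac z{r+1}|\Omega_r|$, and the matching lower bound in the stated range. That range exceeds $1+z$ by a power of $n$. Summing over $r$, the conditional probability that $n_{ij}\ge1$ is at most $(1+C\eta)\phi(z)$. It is at least $(1-C\eta)\phi(z)$ when $i,j\le m$. Generating these events with independent uniform variables sandwiches $\mathbb H_n$ between graphs with independent edges, the lower one supported on $[m]$. The first paragraph of the proof now applies. ∎

## 3 Key ingredients

For $K\ge0$, vectors are indexed by $i>K$. Put
$$x_i=\log\frac i{K+1},\qquad y_i=1+x_i,\qquad L_K=L-\log(K+1),$$
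so that $z_i=x_i-L_K$. We repeatedly use $\sum_iy_i^ri^{-1-s}\le C_{r,s}(K+1)^{-s}$ for $s>0$.

The *profile* of a vector $v$ is $V_i=\sqrt i\,v_i$. On profiles, $A_K$ and $Q_K$ act through the kernels $k_2(x_i-x_j)/j$ and $k(z_i+z_j)/j$. By monotonicity these have row sums at most $1$, so $\|A_K\|,\|Q_K\|\le1$ by Schur's test. Monotonicity also gives $Q_K^2\le A_K$ entrywise.

Suppose that $|F(x)|+|F'(x)|\le B(1+|x|)^3$, and let $\tilde k$ be $k_2$ or $k(-\cdot)$. Then
$$\Big|\sum_{j>K}\frac{\tilde k(x-x_j)F(x_j)}j-(\tilde k*F)(x)\Big|\le CBe^{-\delta x}\qquad(x\ge0).\tag{3.1}$$
Indeed, the Riemann-sum error on $[x_j,x_{j+1}]$ carries an extra factor $1/j\le e^{-x_j}$, and the negative half-line contributes $O(Be^{-\gamma x})$.

### 3.1 Boundary layers

**Lemma 3.1.** Suppose that $|H(x)|\le Be^{\delta x}$ for $x<0$, that $|H(x)|\le B(1+x)$ for $x\ge0$, and that $|H-k_2*H|\le Be^{-\delta|x|}$. Then $H(x)=ax+b+O(Be^{-\delta'x})$ for $x\ge0$, where $|a|+|b|\le CB$ and $\delta'>0$ depends only on $\delta$ and $k$.

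*Proof.* Let $\mathcal L$ be the two-sided Laplace transform. For small $\operatorname{Re}z>0$,
$$\mathcal L(k_2*H)=\mathcal L(H-k_2*H)\,\frac{\mathcal Lk_2}{1-\mathcal Lk_2}.$$
Small exponential tilts of $k$ have bounded variation, so $\mathcal Lk_2=O(|z|^{-2})$ near the imaginary axis. In a narrow strip around that axis, the only zero of $1-\mathcal Lk_2$ is a double zero at the origin. Invert the transform and move the contour across the origin. The residue is $ax+b$. ∎

**Lemma 3.2.** Uniformly in $K$, we have $\sum_{l\ge1}A_K^l(i,j)\le C\sqrt{y_iy_j/(ij)}$. The function $h_K$ exists and is unique. Its profile is $x_i+\mu_K+O(e^{-\delta x_i})$ with $|\mu_K|\le C$, uniformly in $K$. In particular, $c_K=\mu_K-\log(K+1)$.

*Proof.* In terms of profiles,
$$\mathcal E(v):=\langle v,(1-A_K)v\rangle=\frac12\sum_{i,j}\frac{k_2(x_i-x_j)}{ij}(V_i-V_j)^2+\sum_i\frac{q_i}iV_i^2,$$
where $q_i\ge0$ is the deficit of the $i$-th row sum. Comparison with the integral gives $q_i\ge c$ for $i<2(K+1)$.

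Let $\bar V_b$ be the root mean square of $V$, with weights $1/i$, on the block $2^b\le i/(K+1)<2^{b+1}$. Then $\bar V_0^2+\sum_b(\bar V_{b+1}-\bar V_b)^2\le C\mathcal E(v)$, so $\bar V_b^2\le C(b+1)\mathcal E(v)$. Hence $(A_Kv)_i^2\le C(y_i/i)\mathcal E(v)$. Consequently
$$\sum_{l\ge2}A_K^l(i,i)=\sup_v\{2(A_Kv)_i-\mathcal E(v)\}\le Cy_i/i .$$
As $A_K$ is positive semidefinite, the Cauchy–Schwarz inequality gives the first claim.

Let $b_i=x_i/\sqrt i$. By (3.1), $A_Kb-b$ has profile $O(e^{-\delta x_i})$. Thus $h_K=b+\sum_{l\ge0}A_K^l(A_Kb-b)$ is harmonic, with profile $x_i+O(\sqrt{y_i})$.

A finitely supported $v\ge0$ with $v\le A_Kv$ vanishes, because $A_K^l\to0$ entrywise. Applied to the negative part of $h_K$, this gives positivity. Applied to $(|h_K-h'|-\eta h_K)^+$ for another solution $h'$ and $\eta>0$, it gives uniqueness. Finally, by (3.1), Lemma 3.1 applies to $H(x)=\sum_jk_2(x-x_j)h_K(j)/\sqrt j$, which extends the profile of $h_K$. ∎

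**Lemma 3.3.** A nonincreasing solution of (1.2) exists, and $R(0+)=1$.

*Proof.* For $H(x)=e^{x/2}R(e^x)$ the equation reads $H=\mathcal FH$, where
$$\mathcal FH=e^{x/2}\big(1-\exp(-e^{-x/2}k_2*H)\big).$$
This map is monotone. Take $B$ large and $0<\delta<\gamma$.

Let $\overline H=e^{x/2}$ for $x<0$, and $\overline H=e^{x/2}\wedge(x+B)$ for $x\ge0$. For $x\ge0$,
$$k_2*\overline H\le x+B+\int_{-\infty}^0k_2(x-y)(1-y-B)\,dy\le x+B .$$
Hence $\mathcal F\overline H\le\overline H$.

Let $F=x-B+Be^{-\delta x}$ and $\underline H=F^+\mathbf 1_{x\ge1}\le\overline H$. Where $\underline H>0$ we have $x\ge cB$, and there
$$\mathcal F\underline H\ge F+cBe^{-\delta x}-CBe^{-\gamma x}-C(1+x)^2e^{-x/2}\ge F .$$

Iterating $\mathcal F$ from $\overline H$ gives a fixed point with $H(x)=x+O(1)$ at $+\infty$. Lemma 3.1 improves this to $x+b+O(e^{-\delta x})$. The equation is invariant under dilation, so we can remove $b$ at the cost of a factor $a_R$. Lastly, $A(x,y)$ is nonincreasing in $x$ and tends to infinity as $x\downarrow0$. ∎

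### 3.2 Removing a rank-one kernel

In this subsection $P$ is admissible, and $K=K_n$ satisfies
$$1<\lambda_n\to1,\qquad t_n-\log(K+1)=O(1).\tag{H}$$
Put $L_*=L-t_n=L_K+O(1)$, $\omega=\pi/(2L_*)$ and $\varepsilon=\lambda_n-1=\sigma^2\omega^2/2$. Then $\omega\to0$ and $\omega\ge c/\log n$.

The matrix $P-\lambda_nQ$ has norm $O((N^2/m)^\gamma)=O(n^{-\delta})$, both on $\ell^2$ and for the supremum norm of profiles. On $\ell^2$ this follows from the Hilbert–Schmidt norm.

Let $c_*^2=\min_{|z|\le2}k(z)$, and define
$$f_i=c_*i^{-1/2}\mathbf 1\{|z_i|\le1\},\qquad P'=P_K-ff^{\mathsf T}\ge0,\qquad\beta=\frac\omega{2c_*}.$$
Write $\hat k(\vartheta)=\int e^{\mathrm i\vartheta z}k(z)\,dz$.

**Lemma 3.4 (Spectral gap).** $\|P'\|\le1-2\varepsilon$.

*Proof.* Suppose that this fails along a subsequence. Let $v\ge0$ be a unit eigenvector for $\|P'\|$, and put $Y(z)=(Ne^z)^{1/2}v_{\lceil Ne^z\rceil}$, which has unit $L^2$-norm. Monotonicity of $Q$ gives $\langle v,Qv\rangle\le\iint k(z+z')Y(z)Y(z')\,dz\,dz'$. Therefore
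$$\frac1{2\pi}\int(1-|\hat k|)|\hat Y|^2+\langle f,v\rangle^2\le(3+o(1))\varepsilon .\tag{3.2}$$
For $\Xi_n(s)=\sqrt{L_*}\,Y(L_*s)$, it follows that $\int(\vartheta^2\wedge L_*^2)|\hat\Xi_n|^2$ is bounded.

The $L^2$-norm of $Y$ outside $[-L_K-B,L_K+B]$ is at most $Ce^{-\gamma B}$. On the left this holds by construction. On the right it follows from the eigenvalue equation and the Hilbert–Schmidt bound. So a subsequence of $\Xi_n$ converges in $L^2$ to a unit vector $\Xi\in H_0^1(-1,1)$. By (3.2) and Fatou's lemma, $\int\Xi'^2\le3\pi^2/4$.

The average of $\Xi_n$ over $|s|\le1/(2L_*)$ is at most $C\sqrt{L_*}\langle f,v\rangle\to0$. In the Fourier representation of this average, the frequencies $|\vartheta|>B$ contribute $O(B^{-1/2}+L_*^{-1/2})$ by Cauchy–Schwarz. Hence the average tends to $\Xi(0)$, and $\Xi(0)=0$. The Poincaré inequality on $(-1,0)$ and $(0,1)$ now gives $\int\Xi'^2\ge\pi^2$, a contradiction. ∎

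Let $v^0$ be the vector with profile $\cos(\omega z_i)\mathbf 1\{|z_i|\le L_K\}$, so that $\|v^0\|^2\sim L_*$.

**Lemma 3.5 (Gluing).** Let $b$ have profile $x_i+\mu+r_i$, with $\mu=O(1)$ and $r_i=O(e^{-\delta x_i})$. There are a vector $v$ and numbers $\varpi\sim\omega$ and $\nu$ such that
$$P_Kv=(1+\nu)v+\varpi(A_Kb-b)+\mathsf e,\qquad\nu L_*=\sigma^2\omega^2\big(t_n-\log(K+1)+\mu+o(1)\big).$$
Both $\|\mathsf e\|$ and the supremum of the profile of $\mathsf e$ are $O(\omega^3)$. Moreover,
$$\|v-v^0\|=O(1),\qquad\langle f,v\rangle\to2c_*,\qquad v_i=O(\omega y_i/\sqrt i),\qquad v_i-\varpi b_i=O(\omega^3y_i^3/\sqrt i).$$
The constants in the last two bounds depend only on the bounds for $\mu$ and $r$.

*Proof.* Since $\arg\hat k(\vartheta)=O(\vartheta^3)$, we can choose $\varpi\sim\omega$ with $2\varpi(L_K+\mu)=\pi-\arg\hat k(\varpi)$. Put
$$\rho=|\hat k(\varpi)|=1-\sigma^2\varpi^2/2+O(\omega^4),\qquad\nu=\lambda_n\rho-1 .$$
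Then $\nu=\frac{\sigma^2}2(\omega^2-\varpi^2)+O(\omega^4)$ has the stated form. The function
$$S(z)=\sin(\varpi(z+L_K+\mu))=\cos\big(\varpi z-\tfrac12\arg\hat k(\varpi)\big)$$
satisfies $\int k(z+z')S(z')\,dz'=\rho S(z)$ and $k_2*S=\rho^2S$.

Let $v^-$ have profile $S(z_i)+\varpi r_i$. It differs from the profile of $\varpi b$ by the cubic Taylor remainder of the sine. Applying (3.1) to this remainder gives
$$A_Kv^-=\rho^2v^-+\varpi(A_Kb-b)+O(\omega^3e^{-\delta x_i}/\sqrt i).\tag{3.3}$$
Let $v^+=\rho^{-1}Q_Kv^-$. By (3.1), its profile is $S(z_i)+O(e^{-\delta(L_K-z_i)})$ for $z_i\le L_K$. Beyond $L_K$ it is $O(e^{-\gamma(z_i-L_K)})$. Set $v=v^-$ on $\{z_i\le0\}$ and $v=v^+$ on $\{z_i>0\}$. The four bounds on $v$ follow.

The profile of $v^+-v^-$ is $O(1\wedge e^{-\delta(L_K-|z_i|)})$. Hence, up to an error with profile $O(e^{-\delta L_K-\delta|z_i|})$, we have
$$Q_Kv=Q_Kv^-=\rho v\quad\text{on }\{z_i>0\},\qquad Q_Kv=Q_Kv^+=\rho^{-1}Q_K^2v^-\quad\text{on }\{z_i\le0\}.$$
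Also $0\le A_K(i,j)-Q_K^2(i,j)\le\int_0^{K+1}Q_{is}Q_{sj}\,ds$. So on $\{z_i\le0\}$, replacing $Q_K^2$ by $A_K$ costs a profile $O(e^{(z_i-L_K)/2})$.

Now use (3.3). The vector $A_Kb-b$ has profile $O(e^{-\delta x_i})$, so its part on $\{z_i>0\}$ is negligible. Replacing $\lambda_nQ_K$ by $P_K$ completes the proof. ∎

Put $\Gamma=(1-P')^{-1}$, $u=\Gamma f$ and $g_j=\sum_{i\le K}P_{ij}$.

**Proposition 3.6.** Under (H), with $C$ independent of the sequence $K$,
$$\Gamma_{ij}\le\mathbf 1_{i=j}+C\sqrt{\frac{y_iy_j}{ij}},\qquad u_i\le\frac{C\beta y_i}{\sqrt i},\qquad\langle f,u\rangle=1+\beta^2\sigma^2(t_n+c_K+o(1)),\tag{3.4}$$
$$(\Gamma\theta)_i\le C(K+1)^{-\gamma}\sqrt{y_i/i},\qquad(\Gamma g)_i\le C\sqrt{Ky_i/i},\qquad\langle u,g\rangle\le C\beta\sqrt K .\tag{3.5}$$
For fixed $K$, $i$ and $j$,
$$u_i/\beta\to h_K(i),\qquad\lim_{r\to\infty}\limsup_n\sum_{l\ge r}P'^{\,l}_{ij}=0 .\tag{3.6}$$

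*Proof.* As quadratic forms, Lemma 3.4 gives
$$1-(1-\varepsilon)Q_K\le1-P'+3\varepsilon\le\tfrac52(1-P').$$
Write $\|a\|_\Gamma^2=\langle a,\Gamma a\rangle$, and let $\mathbf 1_i$ be the $i$-th basis vector. Inverting the inequality,
$$\|Q_K^r\mathbf 1_i\|_\Gamma^2\le\tfrac52\sum_{l\ge2r}Q_K^l(i,i)\le5\sum_{l\ge r}A_K^l(i,i).$$
Since $P'\le CQ$ entrywise, Lemma 3.2 yields $\|P'\mathbf 1_i\|_\Gamma^2\le Cy_i/i$. The bound on $\Gamma_{ij}$ follows from $\Gamma=1+P'+P'\Gamma P'$ and Cauchy–Schwarz. In the same way,
$$|(P'\Gamma a)_i|\le C\omega^{-1}\|a\|\sqrt{y_i/i}\qquad\text{for all }a\in\ell^2.\tag{3.7}$$
For fixed $r$, $P_K^r$ and $Q_K^r$ are close: $\|P_K^r-\lambda_n^rQ_K^r\|=O(n^{-\delta})$. Hence $\limsup_n\|P'^{\,r}\mathbf 1_i\|_\Gamma^2\le5\sum_{l\ge r}A_K^l(i,i)$, which gives the second part of (3.6).

Apply Lemma 3.5 to $b=h_K$, and put $a=\nu v+\mathsf e$. Then $\|a\|=O(\omega^{5/2})$ and
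$$\langle f,v\rangle u=v+\Gamma a .$$
By (3.7) and $\Gamma a=a+P'\Gamma a$, we have $(\Gamma a)_i=O(\omega^{3/2}y_i/\sqrt i)$. This gives the bound on $u_i$ and its limit. Also $\|\Gamma a\|=O(\omega^{1/2})$, so
$$\|2c_*u-v^0\|=o(\|v^0\|).\tag{3.8}$$
Pairing with $f$ gives $\langle f,v\rangle(\langle f,u\rangle-1)=\nu\langle u,v\rangle+O(\omega^{5/2})$. With (3.8), this proves (3.4).

The bound on $\Gamma\theta$ follows by summation. Next, $g_i\le C\sqrt{K/i}$ and $(P'g)_i\le C\sum_{j\le K}A(i,j)\le C(K/i)^\alpha$. Also $\langle f,g\rangle\le CK/\sqrt N\le C\sqrt K\,e^{-L_K/2}$. The identities $\Gamma g=g+\Gamma P'g$ and $\langle u,g\rangle=\langle f,g\rangle+\langle u,P'g\rangle$ complete (3.5). ∎

*Proof of Proposition 2.2(a).* In the regimes of Theorems 1.3 and 1.4, (3.4) gives $1-\langle f,u\rangle\ge\beta^2$ for large $B$. Then
$$\bar\Gamma=\Gamma+\frac{uu^{\mathsf T}}{1-\langle f,u\rangle}.\tag{3.9}$$
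Therefore $\langle\theta,\bar\Gamma\theta\rangle\le CK^{-2\gamma}$ and $(\bar\Gamma g)_j\le C\sqrt K\,y_j/\sqrt j$, which suffices. The regime of Theorem 1.2 follows by monotonicity in $P$.

For $\lambda>1$, use $P_{ij}\le CN^{2\gamma}\theta_i\theta_j$. When $B$ is large, this majorant has norm at most $\frac12$ above $K$. Summing the geometric series gives
$$\langle\theta,\bar\Gamma\theta\rangle\le CK^{-2\gamma},\qquad(\bar\Gamma g)_j\le C_B(N/j)^\alpha.\tag{3.10}$$
∎

### 3.3 Explorations

Assume (H). Let $\mathbb G'$ be the graph with kernel $P-ff^{\mathsf T}$. Then $\mathbb G$ is the union of $\mathbb G'$ and an independent graph with kernel $ff^{\mathsf T}$.

**The encoding.** Give each vertex $i$ an independent exponential clock of rate $f_i$, and let $\xi_{\mathscr C}$ be the first clock in a set $\mathscr C$. Let $\mathcal V_K(s)$ be the union of the components of $\mathbb G'_K$ with $\xi_{\mathscr C}\le s$. Put
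$$Y_K(s)=f(\mathcal V_K(s))-s .$$
Merge the components of $\mathbb G'$ whose clocks ring in the same excursion of $Y_0$ above its running infimum. Given $\mathbb G'$, the result has the law of the component partition of $\mathbb G$ [2, 13]. Indeed, in a breadth-first search $\mathscr C$ is served for time $f(\mathscr C)$, during which each undiscovered $\mathscr C'$ rings with probability $1-e^{-f(\mathscr C)f(\mathscr C')}$.

**Comparison with a tree.** Let $\mathcal T_i$ be the Poisson branching process with mean matrix $P'$, started from label $i$. Then $\mathbb Ef(\mathcal T_i)=u_i$ and $\operatorname{Var}f(\mathcal T_i)\le\sum_x\Gamma_{ix}u_x^2$.

Traverse $\mathcal T_i$ breadth-first, deleting every individual with an already retained label, together with its descendants. The retained generations have the law of the spheres around $i$ in $\mathbb G'_K$ [15]. Write $\mathscr C(i)$ for their union.

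The root of a deleted subtree shares its label $x$ with an individual that does not descend from it. Decomposing at their last common ancestor, of label $j$, gives
$$\mathbb E[f(\mathcal T_i)-f(\mathscr C(i))]\le\sum_{j,x}\Gamma_{ij}(\Gamma-1)_{jx}\Gamma_{jx}u_x\le\frac{C\beta}{\sqrt{K+1}}\sum_j\Gamma_{ij}\frac{y_j^2}j .\tag{3.11}$$
Summed against $f_i$, this is at most $C\beta^2/(K+1)$. Summed against $\theta_i$, it is at most $C\beta(K+1)^{-1-\gamma}$.

**Moments.** Sums over $\mathscr C$ here run over the components of $\mathbb G'_K$. The tree-graph inequalities [1] give, for nonnegative vectors $a,a',a''$ and $J\ge K$,
$$\mathbb E\sum_{\mathscr C\cap[J]=\emptyset}a(\mathscr C)a'(\mathscr C)a''(\mathscr C)\le\sum_{x>J}(\Gamma a)_x(\Gamma a')_x(\Gamma a'')_x,\tag{3.12}$$
$$\mathbb E\sum_{\mathscr C}f(\mathscr C)^4\le3\sum_{x,x'}u_x^2\Gamma_{xx'}u_{x'}^2\le\frac{C\beta^4}{K+1}.$$
Connections in distinct components occur disjointly. For $S_K=\sum f(\mathscr C)^2$, the BK inequality [3] therefore gives
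$$\operatorname{Var}S_K\le\mathbb E\sum_{\mathscr C}f(\mathscr C)^4,\qquad\operatorname{Var}a(\mathcal V_K(s))\le s\,\mathbb E\sum_{\mathscr C}a(\mathscr C)^2f(\mathscr C).\tag{3.13}$$

## 4 Analysis in the critical windows

We prove Proposition 2.2(b). In this section $K$ is fixed as $n\to\infty$.

### 4.1 Connections between hubs

The following observations apply to $\mathbb G$, and also to $\mathbb G'$ when it is defined. Fix $J$. For $i,j\le J$ we have $\sum_vP_{iv}P_{vj}\to\lambda^2A(i,j)$, while $P\le Cp_c\to0$. So whp there is no edge inside $[J]$ and no vertex with three neighbors in $[J]$. By Poisson approximation, the graph joining vertices of $[J]$ that have a common neighbor converges in law to $\mathscr G_\lambda$ restricted to $[J]$.

Fix $i,j$ and $r$. Since $A^r(v,j)=O(v^{-1/2-\delta})$, dominated convergence gives $P^{2r+1}_{ij}\to0$. The expected number of paths of length $2r$ from $i$ to $j$ with an even-numbered vertex above $J$ is at most a constant times a tail of the convergent sum defining $A^r(i,j)$. Hence, for paths of bounded length, distances between fixed vertices converge to twice those in $\mathscr G_\lambda$. The same holds, jointly, after deleting $[K]$.

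**Lemma 4.1.** Suppose that $t_n\to t$. Jointly over $K$ and $i,j>K$, the indicators of $\{i\leftrightarrow j\}$ in $\mathbb G'_K$ and the variables $f(\mathscr C(i))/\beta$ converge in law. The limits are the corresponding indicators and the masses $D_K$ in $\mathscr G_1\setminus[K]$.

*Proof.* By (3.6), long paths are negligible, so the indicators converge. In $\mathscr G_1\setminus[K]$, the $h_K$-weight of the sphere of radius $r$ around $i$ is a nonnegative supermartingale in $r$. It therefore converges almost surely.

Let $\partial_{2r}$ be the sphere of radius $2r$ around $i$ in $\mathbb G'_K$. We claim that
$$\lim_{r\to\infty}\limsup_n\beta^{-1}\mathbb E|f(\mathscr C(i))-u(\partial_{2r})|=0 .$$
In the tree coupling there are three errors.

- The generations before $2r$ have expected $f$-weight $O(e^{-\delta L})=o(\beta)$. Indeed, $Q$ maps the profile $e^{-\delta|z|}$ below a multiple of itself.
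- The subtrees of the retained individuals in generation $2r$ have total $f$-weight with conditional mean $u(\partial_{2r})$. The expected conditional variance is at most $\sum_x(P'^{\,2r}\Gamma)_{ix}u_x^2$.
- Deletions after generation $2r$ contribute the part of (3.11) in which the path $i\to j\to x$ has more than $2r$ steps.

Divided by $\beta^2$ and $\beta$ respectively, the last two sums vanish in the iterated limit. This follows from (3.6) and dominated convergence, with domination supplied by (3.4). The claim is proved.

For fixed $r$, the vertices above $J$ contribute at most $C_r\sum_{j>J}A_K^r(i,j)y_j/\sqrt j$ to $\mathbb Eu(\partial_{2r})/\beta$. This tends to zero as $J\to\infty$, and the same bound holds in $\mathscr G_1$. By (3.6) and the convergence of distances, $u(\partial_{2r})/\beta$ converges to the $h_K$-weight of the sphere of radius $r$. Letting $r\to\infty$ proves the lemma. It also shows that the limiting mass is constant on components. ∎

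### 4.2 The second window

By (3.4), (3.11) and (3.13),
$$\limsup_n\mathbb E\big[(\beta^{-2}(S_K-1)-\sigma^2(t+c_K))^2\big]\le\frac C{K+1}.\tag{4.1}$$
The difference $S_0-S_K$ is the sum of $f(\mathscr C)^2$ over the components of $\mathbb G'$ meeting $[K]$, minus the same sum over the components of $\mathbb G'_K$ adjacent to $[K]$. In the latter sum, the components missing $[J]$ contribute at most
$$\sum_{x>J}(\Gamma g)_xu_x^2\le C_K\beta^2J^{-1/3}$$
in expectation, by (3.12). So Lemma 4.1 gives $\beta^{-2}(S_0-S_K)\xrightarrow{d}\Delta_K$, jointly with the other limits.

By (4.1), $\Delta_K+\sigma^2c_K$ is Cauchy in probability. Its limit $Z$ exists, and jointly
$$\beta^{-2}(S_0-1)\xrightarrow{d}\sigma^2t+Z .$$
Since $c_K\to-\infty$, we get $\sum D(\mathscr C)^2=\infty$. By (3.12), the components of $\mathbb G'$ missing $[J]$ satisfy
$$\mathbb E\sum(f(\mathscr C)/\beta)^3\le CJ^{-1/3}.\tag{4.2}$$
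Fatou's lemma gives the same bound for $D$. In particular $\sum D(\mathscr C)^3<\infty$.

Write $m_{\mathscr C}=f(\mathscr C)/\beta$ and $\bar\xi_{\mathscr C}=\beta\xi_{\mathscr C}$, which is exponential of rate $m_{\mathscr C}$. Then
$$\beta^{-1}Y_0(s/\beta)=\beta^{-2}(S_0-1)s+\sum_{\mathscr C}m_{\mathscr C}\big(\mathbf 1\{\bar\xi_{\mathscr C}\le s\}-m_{\mathscr C}s\big).$$
Each summand is a martingale of variance at most $sm_{\mathscr C}^3$, minus an increasing process of mean at most $s^2m_{\mathscr C}^3$. By (4.2) and Doob's inequality, the components missing $[J]$ are uniformly negligible on compact intervals as $J\to\infty$. Hence the process converges to $X_t$ in the Skorohod topology, jointly with the clocks.

Two components with $\xi_{\mathscr C}<\xi_{\mathscr C'}<\infty$ belong to the same excursion exactly when
$$\inf_{[\xi_{\mathscr C},\xi_{\mathscr C'})}X_t>\inf_{[0,\xi_{\mathscr C})}X_t .$$
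To pass to the limit in this criterion, we must exclude equality. Condition on $\mathscr G_1$. Let $\rho$ be the first time after $\xi_{\mathscr C}$ at which the left limit of $X_t$ reaches the right-hand side, and suppose that $\rho<\infty$.

Almost surely no clock rings at $\rho$. Indeed, deleting the jump of a given component produces a hitting time that is independent of its clock, and that equals $\rho$ if this clock has not rung earlier.

The components that have rung by time $\rho$ have finite $\sum D^2$, so the others have infinite $\sum D^2$. Replace the indicators of the latter by Poisson processes. This bounds $X_t(\rho+\cdot)-X_t(\rho)$ from above by a spectrally positive Lévy process of unbounded variation. Such a process enters $(-\infty,0)$ immediately [4, Theorem VII.1]. So equality has probability zero.

It remains to treat a vertex $i$ of limiting mass zero, whose component is not merged in $\Pi_t$. By (4.1), for large $K\ge i$ we have $S_K\le1-\beta^2$ with probability close to one. Let $U$ be the union of the components of $\mathbb G'$ meeting $[K]$. Given $\mathbb G'$, count chains of added edges through components missing $[K]$. The probability that $\mathscr C(i)$ is joined to another component in $U$ is then at most $f(\mathscr C(i))f(U)/(1-S_K)$, which is $o_{\mathbb P}(1)$. This proves Proposition 2.2(b) when $t_n\to t$. ∎

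### 4.3 The first window

Suppose that $t_n\to-\infty$. For any fixed $B$, the kernel $P$ is eventually dominated by an admissible kernel with $t_n=-B$. Apply (3.4), (3.6) and (3.9) to that kernel, with $K=0$ and $B$ large. This gives
$$\lim_{r\to\infty}\limsup_n\sum_{l\ge r}P^l_{ij}\le\frac{h_0(i)h_0(j)}{\sigma^2(B-c_0)} .$$
As $B$ is arbitrary, long paths between fixed vertices are negligible. Section 4.1 now completes the proof of Proposition 2.2(b). ∎

## 5 Analysis above the windows

We prove Proposition 2.2(c).

### 5.1 The barely supercritical regime

Let $T=e^{t_n}\to\infty$ and $\mathsf s=a_R\sqrt T/\beta$. Fix $\eta,\varsigma>0$, and put $K=\lfloor\eta T\rfloor$ and $R_\varsigma(i)=R(i/(\varsigma^2T))$. Then (H) holds.

**Lemma 5.1.** There is a sequence $s\sim\varsigma\mathsf s$ for which $\hat\varrho_i=1-\mathbb Ee^{-sf(\mathcal T_i)}$ satisfies
$$\big|\langle f,\hat\varrho\rangle-s+2\sigma^2a_R\beta\sqrt T\,\varsigma\log\varsigma\big|\le(C\sqrt\eta+o(1))\beta\sqrt T,$$
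$$\sum_{i>K}\theta_i|\hat\varrho_i-R_\varsigma(i)|\le(C\eta^{1-\alpha}+o(1))T^{1-\alpha}.$$

*Proof.* Apply Lemma 3.5 to $b=R_\varsigma/(a_R\varsigma\sqrt T)$. By (1.2), $\mu=\log((K+1)/(\varsigma^2T))$, so
$$\nu L_*=\sigma^2\omega^2(-2\log\varsigma+o(1)).$$
Put $\mathsf c=a_R\varsigma\sqrt T/\varpi$, $\tilde\varrho=\mathsf cv$ and $s=\langle f,\tilde\varrho\rangle\sim\varsigma\mathsf s$. Then $sf+P'\tilde\varrho=P_K\tilde\varrho$, and $\tilde\varrho_i-R_\varsigma(i)=O(\omega^2y_i^3\sqrt{K/i})$.

Let $\Psi(q)=1-e^{-q}$ for $q\ge0$, and $\Psi(q)=q$ for $q<0$. Let $\psi(q)=q-\Psi(q)$, so that $0\le\psi'(q)\le|q|$. Put $q_i=\int_0^\infty A(i,y)R_\varsigma(y)\,dy$ and $q'=A_KR_\varsigma$. Since $R_\varsigma=\Psi(q)$, the error $E=\Psi(P_K\tilde\varrho)-\tilde\varrho$ equals
$$E=\nu\tilde\varrho+\mathsf c\,\mathsf e+[\Psi(q')-\Psi(q)]+[\psi(q')-\psi(P_K\tilde\varrho)].$$
Call these four terms $E_1,\dots,E_4$. We have $\|E_1\|=O(\sqrt K\omega^{3/2})$ and $\|E_2\|=O(\sqrt K\omega^2)$. By monotonicity,
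$$|E_{3,i}|\le\int_0^{K+1}A(i,y)\,dy\le C(K/i)^\alpha .$$
Both $q'_i$ and $(P_K\tilde\varrho)_i$ are $O(y_i\sqrt{K/i})$, and their difference is $O(\omega^2y_i^3\sqrt{K/i})$. Hence $E_{4,i}=O(\omega^2y_i^4K/i)$.

The vector $\hat\varrho$ solves $\hat\varrho=\Psi(sf+P'\hat\varrho)$, and $sf+P'\hat\varrho\le su$. Subtracting the two equations,
$$\hat\varrho-\tilde\varrho=\tilde\Gamma E,\qquad\tilde\Gamma=(1-\chi P')^{-1}.$$
Here $\chi$ is the diagonal matrix of secant slopes of $\Psi$. Thus $0\le\chi_i\le1$ and $1-\chi_i=O(y_i\sqrt{K/i})$. In particular, $0\le\tilde\Gamma\le\Gamma$ entrywise.

By (3.5), $\langle\Gamma\theta,|E_3|\rangle\le CK^{1-\alpha}$ and $\langle\Gamma\theta,|E_4|\rangle=o(K^{1-\alpha})$. For $l=1,2$, Cauchy–Schwarz gives
$$\langle\Gamma\theta,|E_l|\rangle\le CK^{-\gamma}\omega^{-1}\|E_l\|=o(K^{1-\alpha}).$$
This proves the second assertion.

For the first, note that $\langle f,\hat\varrho\rangle-s=\langle f,\tilde\Gamma E\rangle$. By (3.4) and (3.8),
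$$\langle u,|E_3|\rangle\le C\beta\sqrt K,\qquad\langle u,|E_2|+|E_4|\rangle=o(\beta\sqrt K).$$
Finally,
$$\langle f,\tilde\Gamma E_1\rangle=\langle u,E_1\rangle-\langle u,(1-\chi)P'\tilde\Gamma E_1\rangle .$$
By (3.7), the last term is $O(\omega^{3/2}\sqrt K)$. By (3.8), $\langle u,E_1\rangle=a_R\beta\sqrt T(-2\sigma^2\varsigma\log\varsigma+o(1))$. ∎

*Proof of Proposition 2.2(c) for $\lambda=1$.* We have
$$0\le\hat\varrho_i-\mathbb P(i\in\mathcal V_K(s))\le s\,\mathbb E[f(\mathcal T_i)-f(\mathscr C(i))].$$
By (3.11), these errors sum to $O(\beta/\sqrt T)$ against $f$, and to $O(T^{-\alpha})$ against $\theta$. By (3.12) and (3.13),
$$\operatorname{Var}Y_K(s)=O(\beta^2),\qquad\operatorname{Var}\theta(\mathcal V_K(s))=O(T^{1-2\alpha}).$$
The process $Y_K$ is the sum of the concave function $\sum f(\mathscr C)^2(s\wedge\xi_{\mathscr C})-s$ and a martingale. The martingale has variance $O(\beta^2)$ at times $O(\mathsf s)$.

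Let $U$ be the set of vertices connected to $[K]$ in $\mathbb G'$. Then $\mathcal V_K\subset\mathcal V_0\subset\mathcal V_K\cup U$. By (3.5), $\mathbb Ef(U)\le C\beta\sqrt K$ and $\mathbb E\theta(U)\le CK^{1-\alpha}$.

Now let $\eta\to0$ sufficiently slowly. For concave or monotone functions, pointwise convergence to a continuous limit is locally uniform. Hence Lemma 5.1 gives, in probability and locally uniformly in $\varsigma\ge0$,
$$\frac{Y_0(\varsigma\mathsf s)}{a_R\beta\sqrt T}\to-2\sigma^2\varsigma\log\varsigma,\qquad\frac{\theta(\mathcal V_0(\varsigma\mathsf s))}{T^{1-\alpha}}\to\zeta_*\varsigma^{2-2\alpha}.$$
The first limit is positive on $(0,1)$ and strictly decreasing on $[1,\infty)$. So one excursion runs from $o_{\mathbb P}(\mathsf s)$ to $(1+o_{\mathbb P}(1))\mathsf s$, and its component has weight $(\zeta_*+o_{\mathbb P}(1))T^{1-\alpha}$. For fixed $\varsigma$, the other excursions starting before $\varsigma\mathsf s$ have maximal length $o_{\mathbb P}(\mathsf s)$. Their components therefore have maximal weight $o_{\mathbb P}(T^{1-\alpha})$.

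The remaining components avoid $\mathcal V_0(\varsigma\mathsf s)$. By Proposition 2.2(a), it suffices to bound their weight inside $[B'T]$ for fixed $B'$. By Lemma 5.1, the mean of this weight is at most
$$T^{1-\alpha}\Big(\int_0^{B'}x^{-\alpha}\big(1-R(x/\varsigma^2)\big)\,dx+o(1)\Big).$$
The integral vanishes as $\varsigma\to\infty$, since $R(0+)=1$. ∎

### 5.2 The supercritical regime

*Proof of Proposition 2.2(c) for $\lambda>1$.* The kernel of $\mathcal T$ is $\lambda(xy)^{-1/2}k(\log xy)$. It is bounded, positive, continuous, and at most $C(xy)^{-\alpha}$. In logarithmic coordinates it acts by convolution with $\lambda k$ and a reflection, so its $L^2$-norm is $\lambda>1$.

We use Theorems 3.1, 6.1 and 9.10 of [7] for such kernels on $(0,a]$. If the restricted operator has norm above $1$, which holds for large $a$, then $\varrho_a>0$. In that case the largest component of $\mathbb G$ restricted to $[aN]$ satisfies
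$$N^{-1}\sum_iF(i/N)\xrightarrow{\mathbb P}\int_0^aF\varrho_a$$
for bounded, almost everywhere continuous $F$, where the sum runs over that component. Let $a\to\infty$. For each $B'$, one component of $\mathbb G$ then has weight inside $[B'N]$ at least $N^{1-\alpha}(\int_0^{B'}x^{-\alpha}\varrho\,dx-o_{\mathbb P}(1))$.

By Proposition 2.2(a), it suffices to prove that for large $B'$ and $x\le B'$,
$$\lim_{r\to\infty}\limsup_n\mathbb P\big(|\mathscr C(\lceil xN\rceil)\cap[B'N]|\ge r\big)\le\varrho(x),\tag{5.1}$$
where $\mathscr C(\cdot)$ now denotes a component of $\mathbb G$. Indeed, the component just found then carries asymptotically all the weight inside $[B'N]$ of components with at least $r$ vertices there.

Dominate the component by its branching process, and fix $a>B'$. By (3.10), an individual with label $i$ has a child above $aN$ with a descendant in $[B'N]$ with probability at most $C_{B'}(N/i)^\alpha a^{-2\gamma}$. Let $\mathcal N$ and $\mathcal N^a$ count the types in $(0,B']$ in $\mathcal T$ and $\mathcal T^a$. The limit superior in (5.1) is at most
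$$\mathbb P_x(\mathcal N^a\ge r)+\mathbb E_x\Big[1\wedge C_{B'}a^{-2\gamma}\sum_{y\in\mathcal T^a}y^{-\alpha};\ \mathcal N^a<r\Big].$$
Types above $B'$ are subcritical, so $\sum_{y\in\mathcal T}y^{-\alpha}<\infty$ almost surely on $\{\mathcal N<\infty\}$. As $a\to\infty$, the bound therefore tends to $\mathbb P_x(\mathcal N\ge r)$.

Each individual of type at most $B'$ starts an infinite tree of bounded types with probability at least $\varrho(B')>0$. By Lévy's zero–one law, $\mathbb P_x(\mathcal N=\infty)\le\varrho(x)$, which proves (5.1). Subcriticality above $B'$ also gives $\varrho(x)\le C_{B'}x^{-\alpha}$, so $\zeta_\lambda<\infty$. ∎

## 6 Conclusion

For $p\asymp n^{-(3-\tau)/2}$, the largest clusters of all five models are now described up to and across the threshold. They stay of order $n^\alpha p$ until the end of a second window, where long connections between hubs produce a multiplicative coalescent. The order $\sqrt n$ is then reached continuously, through the factor $e^{(1-\alpha)t_n}$.

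Our results concern one value of $p_n$ at a time, and degrees within bounded distance of an exact power law. Convergence as a process in $t$, and the case of i.i.d. degrees, are not treated here.

## References

1. M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36 (1984).
2. D. Aldous and V. Limic. The entrance boundary of the multiplicative coalescent. *Electron. J. Probab.* 3 (1998).
3. J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22 (1985).
4. J. Bertoin. *Lévy Processes*. Cambridge University Press, 1996.
5. S. Bhamidi, S. Dhara and R. van der Hofstad. Multiscale genesis of a tiny giant for percolation on scale-free random graphs. *Ann. Probab.* 53 (2025), 1331–1381; arXiv:2107.04103.
6. J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. *Adv. Appl. Probab.* 36 (2004).
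7. B. Bollobás, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. *Random Structures Algorithms* 31 (2007).
8. É. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. *Phys. Rev. E* 56 (1997).
9. S. Dhara. *Critical Percolation on Random Networks with Prescribed Degrees*. PhD thesis, Eindhoven, 2018; arXiv:1809.03634.
10. R. Durrett and H. Kesten. The critical parameter for connectedness of some random graphs. In *A Tribute to Paul Erdős*, 1990.
11. P. Gao and Y. Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, arXiv:2007.02216; Embedding theorems for random graphs with specified degrees, arXiv:2302.09729.
12. J. Jorritsma, P. Maillard and P. Mörters. The critical percolation window in growing random graphs. arXiv:2512.18937.
13. V. Limic. The eternal multiplicative coalescent encoding via excursions of Lévy-type processes. *Bernoulli* 25 (2019); arXiv:1812.04436.
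14. P. Mörters and L. Schätze. Critical percolation on preferential attachment graphs with infinite variance. arXiv:2606.27844.
15. I. Norros and H. Reittu. On a conditionally Poissonian graph process. *Adv. Appl. Probab.* 38 (2006).
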